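# The chromatic number of a sphere is exponential: a proof by counting pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raigorodskii proved that the chromatic number of a sphere of fixed radius $r>1/2$ grows exponentially with the dimension. We prove this with one short induction and one double count, using no primes, linear algebra or isoperimetry. For $r\le\sqrt{3/8}$ the argument also gives his explicit base. A separate parity argument gives that base for the remaining radii, without the prime number theorem.

## 1. Introduction

Let $S_r^n\subset\mathbb R^{n+1}$ be the sphere of radius $r>1/2$. Let $\chi(S_r^n)$ be the least number of colours needed to colour it so that points at distance $1$ get different colours. Throughout, put
$$q=\max\Big\{\frac14,\ \frac1{8r^2}\Big\},\qquad \varepsilon=1-2q\in\Big(0,\frac12\Big],\qquad \gamma=2q^q(1-q)^{1-q}.$$
Then
$$\ln\gamma=\sum_{k\ge1}\frac{\varepsilon^{2k}}{2k(2k-1)}\ge\frac{\varepsilon^2}2>0,\qquad\text{and}\qquad \gamma=\frac{2z^q}{1+z}\ \text{ for } z=\frac q{1-q}. \tag{1}$$

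Lovász [8] proved a linear lower bound for $\chi(S_r^n)$. The main theorem of Raigorodskii [9, Theorem 1] and its explicit form [9, Theorem 2] are as follows.

> **(A)** For every $r>1/2$ there is $c>1$ such that $\chi(S_r^n)\ge(c+o(1))^n$.
>
> **(B)** For $1/2<r<1/\sqrt2$ one can take $c=\gamma$.

They are stated in [9] for $S_r^{n-1}$. The shift in dimension is absorbed by the $o(1)$.

### Previous results and proofs

The proof in [9] uses the Frankl–Wilson method [4]. It bounds a colour class by the dimension of a space of polynomials over $\mathbb F_p$, where $p\sim qn$ is supplied by the prime number theorem. This method gives the simplest earlier proof I know. For (A) alone one can use a cruder modulus, at a cost in the base.

One can also derive (A) from the Frankl–Rödl theorem [3], whose proof combines a density increment with isoperimetry and gives much weaker constants. Keevash and Long [6] deduce that theorem from Frankl–Wilson.

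Kostina and Raigorodskii improved the base for $r\ge0.67\ldots$ by the polynomial method (see [7] and [1, §5.4]). Akhiiarov, Koshelev, Kupavskii and Raigorodskii [1] recently refined that method using formal power series, with applications to spheres. I claim no new record for the base.

### What is new

The main contribution is the counting proof of the following inequality.

**Theorem 1.** *For all $r>1/2$, $n\ge1$ and $1/2\le z\le1$,*
$$\chi(S_r^n)\ \ge\ \frac1{2(n+1)^{3/2}}\left(\frac{2z^q}{1+z}\right)^n .$$

If $r\le\sqrt{3/8}$, then $q\ge1/3$, and $z=q/(1-q)$ gives the base $\gamma$. Otherwise $z=1/2$ gives the base $\frac43\,2^{-q}>1.05$. So Theorem 1 proves **(A) for every radius**, and (B) for $r\le\sqrt{3/8}$. Its entire proof is in Section 2.

For larger radii the counting base falls short of $\gamma$ by less than $2\%$. The worst case is $1.121\ldots$ against $1.139\ldots$. I have not closed this gap by counting alone. Section 4 closes it by proving **(B) in full**, with only a polynomial loss.

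**Theorem 2.** *For all $r>1/2$ and $n\ge4$, we have $\chi(S_r^n)\ge\gamma^n/\big(6n(n+1)\big)$.*

The proof of Theorem 2 does use linear algebra over $\mathbb F_2$, through a lemma from [1] that we reprove. What it simplifies is the arithmetic input: a one-variable inequality replaces the prime number theorem.

Both proofs use one geometric observation. A subset of a sphere of radius $\rho\le r$ in $\mathbb R^n$ embeds isometrically in $S_r^n$: move the centre to the origin and append the coordinate $\sqrt{r^2-\rho^2}$.

## 2. The counting proof

The idea is that a colour class must have many pairs at distance less than $1$, while a set that misses distance $1$ can have only a few.

The next lemma extends the induction of Kaibel and Weltge [5], who treated the case $\ell=s=1$ in their work on the correlation polytope. The splitting of families used here also appears in [3].

**Lemma 3.** *Let $0<s,u\le1$ and let $\ell\ge0$ be an integer. Let $\mathcal A,\mathcal B$ be families of subsets of $[n]$ with $|a\cap b|\ne\ell$ for all $a\in\mathcal A$, $b\in\mathcal B$. Then*
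$$W(\mathcal A,\mathcal B):=\sum_{\substack{a\in\mathcal A,\ b\in\mathcal B\\ a\cap b=\varnothing}}s^{|a|+|b|}\ \le\ u^{1-\ell}(1+s+su)^n .$$

*Proof.* If $\ell=0$, the sum is empty. If $\ell\ge1$ and $n=0$, it is at most $1$. For $n,\ell\ge1$, put
$$\mathcal A_0=\{a\in\mathcal A:n\notin a\},\qquad \mathcal A_1=\{a\setminus\{n\}:n\in a\in\mathcal A\},$$
and define $\mathcal B_0,\mathcal B_1$ likewise. We claim that
$$W(\mathcal A,\mathcal B)\le W(\mathcal A_0,\mathcal B_0\cup\mathcal B_1)+s\,W(\mathcal A_0\cup\mathcal A_1,\mathcal B_0)+s\,W(\mathcal A_1,\mathcal B_1).\tag{2}$$
The first two pairs of families on the right avoid the intersection size $\ell$, and the third avoids $\ell-1$. So (2) gives the lemma by induction on $n$.

To check (2), fix disjoint $a,b\subseteq[n-1]$. Let $\alpha_i$ and $\beta_i$ be the indicators of $a\in\mathcal A_i$ and $b\in\mathcal B_i$. It suffices that
$$\alpha_0\beta_0+s\alpha_1\beta_0+s\alpha_0\beta_1\ \le\ \alpha_0\max(\beta_0,\beta_1)+s\max(\alpha_0,\alpha_1)\beta_0+s\alpha_1\beta_1 .$$
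This is clear if $\alpha_0=0$ or $\beta_0=0$. Otherwise it reduces to $\alpha_1+\beta_1\le1+\alpha_1\beta_1$. ∎

**Proof of Theorem 1.** Let $t=\lceil qn\rceil\le n$. The cube $\{0,1\}^n$, scaled by $1/\sqrt{2t}$, lies on a sphere of radius $\sqrt{n/(8t)}\le r$. Two of its points are at unit distance exactly when their Hamming distance $d(x,y)$ is $2t$. So among the vectors of even weight there is a colour class $A$ with
$$|A|\ge2^{n-1}/\chi(S_r^n),$$
in which all Hamming distances are even and different from $2t$. Let $N_j$ be the number of pairs $(x,y)\in A^2$ with $d(x,y)=2j$.

*There are many close pairs.* In each coordinate, at most half of the pairs in $A^2$ differ. So the average distance is at most $n/2\le2t$, and at most a fraction $t/(t+1)$ of the pairs have distance $2t+2$ or more. Since $N_t=0$,
$$N_0+\dots+N_{t-1}\ \ge\ \frac{|A|^2}{t+1}.\tag{3}$$

*There are few close pairs.* Fix $0\le j<t$. To $x,y\in A$ and $c\in\{0,1\}^n$ attach the sets
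$$a=\{i:x_i\ne c_i\},\qquad b=\{i:y_i=c_i\}.$$
We have $x_i=y_i$ exactly when $i$ lies in just one of $a,b$. Therefore
$$d(x,y)=n-|a|-|b|+2|a\cap b|.\tag{4}$$

Count the triples $(x,y,c)$ with $d(x,y)=2j$ and $a\cap b=\varnothing$. Disjointness means that $c$ agrees with $x$ wherever $x$ and $y$ differ. So there are $2^{n-2j}N_j$ triples, and each has $|a|+|b|=n-2j$.

On the other hand, fix $c$ and $k=|a|$, which can be done in at most $2^n(n+1)$ ways. Let $\mathcal A$ consist of the sets $a$ of size $k$ arising from some $x\in A$. Let $\mathcal B$ consist of the sets $b$ of size $n-2j-k$ arising from some $y\in A$. By (4), an intersection of size $t-j$ would give $d(x,y)=2t$. So Lemma 3 applies with $\ell=t-j$, and summing over $c$ and $k$ gives
$$(2s)^{n-2j}N_j\ \le\ (n+1)\,2^n\,u^{1-t+j}(1+s+su)^n .$$
Take $s=1/(2z)\le1$ and $u=z^2$. Then $2(1+s+su)=(1+z)^2/z$, and the inequality becomes
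$$N_j\ \le\ (n+1)\,z^{2-2t}(1+z)^{2n}.$$

Combining this with (3) and $t-1<qn$, we get
$$|A|\ \le\ (n+1)^{3/2}\,z^{-qn}(1+z)^n,\tag{5}$$
which proves the theorem. ∎

## 3. Two consequences

**Radii tending to $1/2$.** Theorem 1 is uniform in $r$. For $r=\frac12+\sqrt{(\ln n)/n}$ we have $\varepsilon\sim4\sqrt{(\ln n)/n}$, so (1) gives $\gamma^n\ge n^{8-o(1)}$. For fixed $z$, the bound in Theorem 1 is nondecreasing in $r$. Hence, for large $n$,
$$\chi(S_r^n)\ge n^6\qquad\text{whenever } r\ge\tfrac12+\sqrt{(\ln n)/n}.$$
This contains Theorems 6 and 7 of [9], the latter without its hypothesis on prime gaps. An unconditional form of that theorem was already obtained by Raigorodskii and Sagdeev, as reported in [2, §1].

**Forbidden distances with no arithmetic condition.** Let $t$ be any integer with $n/3\le t<n/2$. Take $q=t/n$ and $z=t/(n-t)$ in (5). It follows that a set of even-weight vectors in $\{0,1\}^n$ avoiding distance $2t$ has at most $(n+1)^{5/2}\binom nt$ elements. The even-weight vectors of weight less than $t$ show that this is sharp up to a polynomial factor.

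## 4. The base $\gamma$ for every radius

This section is needed only for the explicit constant in (B) when $r>\sqrt{3/8}$, although it works for all $r$. We use vectors with entries $0,\pm1$. Their number of nonzero entries can vary by a factor of two while still giving the base $\gamma$, so a power of two can always serve as the modulus.

The following lemma and its proof are a special case of [1, §§3 and 4.2].

**Lemma 4.** *Let $t$ be a power of two, $w<t$ and $0<z\le1$. Let $A\subseteq\{0,\pm1\}^m$ consist of vectors with exactly $w$ nonzero entries, no two at squared distance $2t$. Then $|A|\le t\,z^{1-t}(1+z+z^3)^m$.*

*Proof.* Work in $R=\mathbb F_2[T]/(T^t-1)$, where $Z=1+T$ satisfies $Z^t=0$. For $x,y\in A$, the integer $w-\langle x,y\rangle=|x-y|^2/2$ lies in $[0,2t)$ and is not $t$. So the coefficient of $T^w$ in $f_x(y)=T^{\langle x,y\rangle}$ is $1$ if $x=y$ and $0$ otherwise. The functions $f_x:A\to R$ are therefore linearly independent over $\mathbb F_2$.

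For $\eta\in\{0,\pm1\}$ write $Y=T^\eta$. As functions of $\eta$, each of $Y^{-1},1,Y$ is an $R$-linear combination of
$$g_0=Y^{-1},\qquad g_1=Y^{-1}(Y-1),\qquad g_3=Y^{-1}(Y-1)(Y-T).$$
Every value of $g_e$ is divisible by $Z^e$. In particular, $g_3$ vanishes at $\eta=0,1$ and equals $T^{-1}Z^3$ at $\eta=-1$.

Thus each $f_x$ lies in the $R$-span of the products $\prod_i g_{e_i}(y_i)$ with $e_i\in\{0,1,3\}$ and $\sum_ie_i\le t-1$. There are at most $z^{1-t}(1+z+z^3)^m$ such products, and $\dim_{\mathbb F_2}R=t$. ∎

**Proof of Theorem 2.** Choose a power of two $t$ with $qn\le t<2qn$, and put $w=\lceil t/(4q)\rceil-1$. Then
$$w<t<n,\qquad n/4-1\le w<n/2,\qquad t\le4qw+2.$$
Put
$$z=\frac q{1-q}\ge\frac13,\qquad b=\frac{(1+z)^4}8,\qquad p=\frac b{1+b}.$$
The comparison with $\gamma$ rests on the identities
$$b-(z+z^3)=\frac{(1-z)^4}8\ge0,\qquad 2z^{4q}=b\gamma^4 .$$

Let $w\le m\le n$. There are $\binom mw2^w$ vectors in $\{0,\pm1\}^m$ with $w$ nonzero entries. Scaled by $1/\sqrt{2t}$, they lie on a sphere of radius $\sqrt{w/(2t)}\le r$. Lemma 4 and the two identities give
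$$\chi(S_r^n)\ \ge\ \frac{\binom mw2^wz^{t-1}}{t(1+b)^m}\ \ge\ \frac{\gamma^{4w}}{3n}\binom mwp^w(1-p)^{m-w}.\tag{6}$$
Recall that the binomial distribution $\mathrm{Bin}(m,p)$ has a mode at $\lfloor(m+1)p\rfloor$, of probability at least $1/(m+1)$.

*Case 1: $w\le pn$.* Choose $m\le n$ with $\lfloor(m+1)p\rfloor=w$. Since $\gamma^4\le27/16<2$, we have $\gamma^{4w}\ge\gamma^{n-4}\ge\gamma^n/2$. Now (6) gives the theorem.

*Case 2: $p<\kappa:=w/n<1/2$.* Take $m=n$. Since $w$ is a mode of $\mathrm{Bin}(n,\kappa)$,
$$\binom nwp^w(1-p)^{n-w}\ge\frac{e^{-nD(\kappa)}}{n+1},\qquad D(\kappa)=\kappa\ln\frac\kappa p+(1-\kappa)\ln\frac{1-\kappa}{1-p}.$$
So it suffices to show $D(\kappa)\le(4\kappa-1)\ln\gamma$ on $[p,1/2]$. As $D$ is convex, we need only check the endpoints.

At $\kappa=p$ we have $D(p)=0$, and $p\ge1/4$ because $b\ge z\ge1/3$.

At $\kappa=1/2$, note that $b=2(1+\varepsilon)^{-4}$ and that $b<1$ because $p<1/2$. Hence
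$$D(1/2)=\tfrac12\ln(1+h^2),\qquad h=\frac{1-b}{2\sqrt b}=\frac{(1+\varepsilon)^2-2(1+\varepsilon)^{-2}}{2\sqrt2}>0 .$$
As a function of $\varepsilon\in[0,1/2]$, the last expression has derivative at least $(1+16/27)/\sqrt2>1$. At $\varepsilon=1/2$ it equals $49/(72\sqrt2)<1/2$. Therefore $h<\varepsilon$, and by (1), $D(1/2)\le\varepsilon^2/2\le\ln\gamma$. ∎
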